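\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\noindent{\bf Proof:}\quad}
\newcommand{\re}{\noindent{\bf Remark:}\quad}
\newcommand{\QED}{\hfill$\Box$\bigskip}
\newcommand{\one}{{\cal O}(1)}
\newcommand{\Exp}{{\cal E}xp}
\newcommand{\cE}{{\cal E}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\z}{\zeta}

\begin{document}

\title{The sine-Gordon flow from a single expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Dimock and Hurd on the weakly
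coupled sine-Gordon model in two dimensions: asymptotic freedom in the infrared
for $\beta>8\pi$, and in the ultraviolet for $\beta<8\pi$. We keep their cutoff
and obtain their bounds in a norm at least as strong as theirs, with no loss in
the power of the coupling constant. Each renormalization group step is one
finite expansion, estimated by Cauchy's inequality and direct counting. The
argument also avoids a step of the original proof in which a gap has been found.
\end{abstract}

\tableofcontents

\section{Introduction}

The sine-Gordon model is the massless free field in two dimensions perturbed by
the interaction $\z\int\cos\phi$. It is also the field theoretic form of the
Coulomb gas at inverse temperature $\beta$. We regularize it as Dimock and Hurd
do in \cite{DH}. Let $L$ be a large odd integer, let $\La_n=\bR^2/L^n\bZ^2$, and
put
\begin{equation}
v_n(\si;x)=|\La_n|^{-1}\sum_{p\in 2\pi L^{-n}\bZ^2,\ p\ne0}
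\frac{e^{ipx}}{p^2\,(e^{p^4}+\si)},\qquad v_n=v_n(0;\cdot).
\end{equation}
With $\mu_v$ the centered Gaussian measure of covariance $v$, the partition
function is
\begin{equation}\label{Z}
Z(n,\z)=\int\exp\Big(\z\int_{\La_n}\cos\phi\Big)\,d\mu_{\beta v_n}(\phi).
\end{equation}

The renormalization group (RG) removes one length scale at a time. Write
$\phi_L(x)=\phi(x/L)$. A field with covariance $\beta v_n(\si)$ is the sum of
$\phi_L$, where $\phi$ has covariance $\beta v_{n-1}(\si)$, and an independent
field with covariance
\begin{equation}\label{C}
C(x)=\beta\,[\,v_n(\si;x)-v_{n-1}(\si;x/L)\,].
\end{equation}
An RG step takes a density $\cZ$ on $\La_n$ to a density $\cZ'$ on $\La_{n-1}$
such that, for every $\phi$,
\begin{equation}\label{RG}
(\mu_C*\cZ)(\phi_L)=
\exp\Big(\de E\,|\La_n|-\frac{\de\si}{2\beta}\int_{\La_{n-1}}|\nabla\phi|^2\Big)
\,\cZ'(\phi).
\end{equation}
The constants $\de E,\de\si$ are at our disposal. The Gaussian factor is put
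back in the measure, where it changes $\si$ to $\si+\de\si$.

Densities are written as polymer gases \cite{BY}. A {\it block} $\De$ is a
closed unit square centered at a point of $\bZ^2$.\footnote{For even $L$ one
uses squares with corners in $\bZ^2$, and the proof is the same.} A
{\it polymer} $X$ is a nonempty connected union of blocks, and $|X|$ is the
number of these. Blocks which share only a corner are connected. A {\it polymer
activity} $K(X,\phi)$ depends only on $\phi|_X$, and
\begin{equation}
\Exp(\Box+K)(\La,\phi)=\sum_{\{X_i\}}\prod_iK(X_i,\phi),
\end{equation}
summed over all collections of disjoint polymers in $\La$, including the empty
one. We call $K$ {\it symmetric} if it is even in $\phi$, invariant under
$\phi\to\phi+2\pi$, and invariant under lattice translations, rotations and
reflections. An example is $V(\De,\phi)=\int_\De\cos\phi$, with $V(X)=0$ for
$|X|>1$.

The norm $\|K\|$ in the theorems is defined in section \ref{norms}. It requires
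analyticity in $\phi$, at most a small Gaussian growth in $\pa\phi$, and
exponential decay in $|X|$. We take $\beta$ in a fixed compact set, and $\one$
is a constant depending on this set only. A constant $c$ may also depend on $L$
and on the parameters of the norm. Neither depends on the volume, the step or
$\z$.

\bigskip
In the infrared problem we study $Z(M,\z)$ for large $M$.

\begin{theorem}\label{ir}
Let $\beta$ lie in a compact subset of $(8\pi,\infty)$, let $L$ be large enough,
and let $\z$ be real and small enough. There are symmetric activities $K_j$,
$0\le j\le M$, such that the densities $\cZ_j=\Exp(\Box+K_j)(\La_{M-j})$ start
from $\cZ_0=\exp(\z\int\cos\phi)$ and are related by (\ref{RG}), with real
constants $\de E_j,\de\si_j$ and $\si=\si_j=\sum_{k<j}\de\si_k$. Moreover
\begin{equation}\label{irZ}
Z(M,\z)=e^{\cE_j}\int\Exp(\Box+K_j)(\La_{M-j},\phi)\,
d\mu_{\beta v_{M-j}(\si_j)}(\phi)
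\end{equation}
with $\cE_0=0$, and
\begin{equation}\label{irbound}
\|K_j\|,\quad|\de\si_j|,\quad|\cE_{j+1}-\cE_j|/|\La_{M-j}|\ \le\ c\,\de^j|\z|,
\end{equation}
where $\de=\one\max\{L^{-2},L^{2-\beta/4\pi}\}<1/4$. In particular $\si_j$ and
$\cE_j/|\La_M|$ are ${\cal O}(|\z|)$ uniformly in $M$.
\end{theorem}

For any $\ep>0$ and small $\z$ this gives the bound
$\|K_j\|\le\de^j|\z|^{1-\ep}$ of \cite[Theorem 1]{DH}. The substance of the
theorem is that (\ref{RG}) holds for all fields. The identity (\ref{irZ}) is a
consequence.

This phase was predicted by Kosterlitz and Thouless \cite{KT}. It was
established by Fr\"ohlich and Spencer \cite{FS} for large $\beta$, and by
Marchetti and Klein \cite{MK} for $\beta>8\pi$. The RG treatment is due to
Dimock and Hurd \cite{DH91,DH}. On the lattice it was carried to the transition
line by Falco \cite{F}, and to the discrete Gaussian model by Bauerschmidt, Park
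and Rodriguez \cite{BPR}.

\bigskip
In the ultraviolet problem one has the unit torus, a cutoff at distance
$L^{-N}$, and the Wick ordered interaction. After a dilation by $L^N$ the
partition function is $Z(N,\z_{-N})$, where
\begin{equation}\label{zj}
\z_j=L^{-2|j|}\,e^{\beta v_{|j|}(0;0)/2}\,\z,\qquad j\le0 .
\end{equation}

\begin{theorem}\label{uv}
Let $\beta$ lie in a compact subset of $(0,8\pi)$, let $L$ be large enough, and
let $\z$ be complex and small enough. There are symmetric activities
$K_j=\z_jV+\tilde K_j$, $-N\le j\le0$, such that the densities
$\cZ_j=\Exp(\Box+K_j)(\La_{|j|})$ start from
$\cZ_{-N}=\exp(\z_{-N}\int\cos\phi)$ and are related by (\ref{RG}), with
constants $\de E_j$ and $\si=\de\si=0$. Hence
\begin{equation}\label{uvZ}
Z(N,\z_{-N})=e^{\cE_j}\int\Exp(\Box+K_j)(\La_{|j|},\phi)\,
d\mu_{\beta v_{|j|}}(\phi),\qquad
\cE_j=\sum_{k=-N}^{j-1}\de E_k|\La_{|k|}| .
\end{equation}
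The quantities $\tilde K_j$ and $\de E_j$ are analytic in $\z$, and
\begin{equation}
\|\z_jV\|\le c|\z_j|,\qquad \|\tilde K_j\|,\ |\de E_j|\le c|\z_j|^2 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 2]{DH}, where the bound is $|\z_j|^{2-\ep}$.
Ultraviolet stability goes back to \cite{BGN,NRS}, and the polymer approach to
\cite{DH93}. The measure has recently been constructed for all $\beta<8\pi$ and
all real couplings, by Pelai\v c \cite{P} with polymers and by Bonnefont,
Rajam\"aki and Vargas \cite{BRV} with martingales. Those results are not
reproved here.

\bigskip
The proof in \cite{DH} has separate expansions for fluctuation, extraction and
scaling, each with its own tree estimate. Pelai\v c \cite[section 1.1]{P} has
pointed out that the factorial bound (56) in the first of these does not follow
from the lemma quoted for it. The later RG treatments \cite{F,BPR,P} avoid that
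expansion by a finite range decomposition of the covariance, and use a further
rearrangement to move counterterms from small sets to blocks. They do not give
the theorems above as stated, since a nonzero kernel of compact support cannot
have a Fourier transform which decays like $e^{-p^4}$.

Our proof needs none of these constructions, for three reasons.
\begin{enumerate}
\item Derivatives which couple a polymer to disjoint neighbors fit in one
polydisc of fixed radius. So there are no factorials to cancel (Lemma
\ref{tree}).
\item A term may be assigned to any new polymer which contains it. We share each
small set among its blocks, and send the share of a block to the same place as
the counterterm of that block. The whole step is then one expansion, in which
the cancellation is explicit (section \ref{extraction}).
\item All terms contributing to a given polymer lie inside it, and can be summed
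with no regard to connectedness. This replaces the tree counting (Lemma
\ref{higher}).
\end{enumerate}
The only result we quote, apart from textbook analysis, is the forest formula
(\ref{forest}).

Much is borrowed. The regulator with a boundary term and the division into large
and small sets come from Brydges and Yau \cite{BY}. The decomposition by charge
and the two shifts in Lemma \ref{charged} are from \cite{DH}. Supremum norms
over polymers, pointwise bounds on the regulator and the weights $1/|X|$ appear
in \cite{B,F}. A different reassignment of small sets is used in \cite{ABKM}.
Estimates by suprema over complex neighborhoods are standard in Balaban's
method, see \cite{D}.

\section{Estimates on the RG map}

In this section and the next we consider one step, from $\La=\La_n$ to
$\La'=\La_{n-1}$, with $n\ge1$. We fix $r=4$ for the infrared problem and $r=2$
for the ultraviolet problem. The other parameters are chosen in this order: $L$
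large, $A$ large, $\ka$ small, and any $h\ge\ka^{-1/2}$. Put $m=2+\log(2A)$. By
Lemma \ref{cov} in the appendix, if $\si$ is real and $|\si|\le\si_0(L,A)$ then
\begin{align}
|\pa^\al C(x)|&\le c_0\,e^{-m|x|},&&|\al|\le12,\label{C1}\\
|\pa^\al C(x)|&\le\one,&&1\le|\al|\le4,\label{C2}\\
C(0)&=\frac{\beta}{2\pi}\log L+\one,\label{C3}
\end{align}
where $c_0=c_0(L,A)$ and $|x|$ is the distance to $0$ in the torus. We write
$\eta$ for the field with law $\mu_C$ and $\bE$ for its expectation.

\subsection{Norms}\label{norms}

Fields are $C^r$ functions on the torus. Let $\|\phi\|_X$ be the maximum of
$|\pa^\al\phi(x)|$ over $x\in X$ and $|\al|\le r$. Let $\|\pa\phi\|_X$ and
$\|\pa^2\phi\|_X$ be the same with $1\le|\al|\le r$ and $2\le|\al|\le r$. For
real $\phi$ define
\begin{equation}
Q(X,\phi)=\int_X|\nabla\phi|^2+\frac1{24}\int_{\pa X}|\nabla\phi|^2+H(X,\phi),
\qquad H(X,\phi)=\sum_{\De\subset X}\|\pa^2\phi\|_\De^2 .
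\end{equation}
The mean value theorem gives
\begin{equation}\label{mvt}
\sup_\De|\nabla\phi|^2\le2\int_\De|\nabla\phi|^2+\one\|\pa^2\phi\|_\De^2 ,
\end{equation}
and hence $\|\pa\phi\|_X^2\le\one Q(X,\phi)$.

For $0\le t\le1$ put $h_t=(2-t)h$ and $\ka_t=(1+t)\ka$, so that
$\ka_th_t^2\ge1$. For activities $K(X,\Phi)$ which are analytic in the tube
$\|{\rm Im}\,\Phi\|_X<h_t$ we define
\begin{equation}
\begin{split}
\|K(X)\|_t&=\sup\big\{\,|K(X,\phi+\psi)|\,e^{-\ka_tQ(X,\phi)}:\
\phi\mbox{ real},\ \psi\mbox{ complex},\ \|\psi\|_X<h_t\big\},\\
\|K\|_t&=\sup_X\Gamma(X)\|K(X)\|_t,\qquad\Gamma(X)=A^{\max\{|X|-4,\,0\}} .
\end{split}
\end{equation}
These norms decrease in $t$. The norm in Theorems \ref{ir} and \ref{uv} is
$\|K\|=\|K\|_{t=1}$.

A polymer is {\it small} if $|X|\le4$, and {\it large} otherwise. The small
polymers containing $\De$ lie in the $7\times7$ square $\De^*$ centered on
$\De$. For $X\subset\La$ let $\bar X$ be the smallest polymer in $\La'$ with
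$X\subset L\bar X$. Note that $\overline{\De^*}$ is small.

\begin{lemma}\label{geom}
At most $64^k$ polymers with $k$ blocks contain a given block. Furthermore
$|\bar X|\le4+|X|/10$.
\end{lemma}

\pr A walk around a spanning tree visits all blocks of $X$ in fewer than $2|X|$
steps, each in one of eight directions. This gives the first claim. Cut the walk
into $\lceil2|X|/L\rceil$ segments of at most $L$ blocks. Each segment
contributes at most four blocks to $\bar X$. This gives the second claim for
$L\ge80$. \QED

\re Our norm dominates those in the refined statements of \cite[sections 4,
5]{DH}. These have the form
\[
\sum_{X\supset\De}\Gamma_*(X)\sum_{k\ge0}\frac{h_*^k}{k!}\,
\sup_\phi\frac{\|D^kK(X,\phi)\|}{G_*(X,\phi)} .
\]
Here derivatives are tested on $\|f\|_X\le1$ with the same $r$, we have
$\log G_*\ge\ka_*\sum_{1\le|\al|\le r+2}\int_X|\pa^\al\phi|^2$, and
$\Gamma_*(X)\le A_*^{|X|}$ on connected sets. The constants $h_*,\ka_*,A_*$ are
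fixed once $L$ is. For small $\ka$, Sobolev's inequality on each block gives
$e^{2\ka Q}\le G_*$. Cauchy's inequality then bounds the supremum by
$k!\,(e/h)^k\|K(X)\|_1$. If $A\ge128A_*$ and $h\ge2eh_*$, the whole expression
is at most $2A^4\|K\|$ by Lemma \ref{geom}.

\subsection{Fluctuation}

Let $s$ be a positive semidefinite $l\times l$ matrix with unit diagonal. We
write $\bE_s$ for the expectation over centered Gaussian fields
$\eta_1,\dots,\eta_l$ with covariances $s_{ij}C(x-y)$.

\begin{lemma}\label{reg}
Let $U$ be a polymer in $\La'$, let $\phi$ be real, and let $X_1,\dots,X_l$ be
disjoint polymers in $LU$. Then
\begin{equation}\label{reg1}
\bE_s\prod_ie^{\ka_tQ(X_i,\phi_L+\eta_i)}\le e^{\ka_tQ(U,\phi)}\prod_i2^{|X_i|}.
\end{equation}
For a single small polymer $X\subset LU$,
\begin{equation}\label{reg2}
\bE\,e^{\ka_tQ(X,\phi_L+\eta)}\le16\,e^{\ka_tQ(U,\phi)/2}.
\end{equation}
\end{lemma}

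\pr Put $S=\sum_i\sum_{\De\subset X_i}\|\eta_i\|_\De^2$ and $X=\cup_iX_i$.
Integrate the cross term by parts:
\[
\int_{X_i}\nabla\phi_L\cdot\nabla\eta_i
=\int_{\pa X_i}\eta_i\,\pa_n\phi_L-\int_{X_i}\eta_i\,\nabla^2\phi_L .
\]
The inequality $2ab\le\gamma a^2+\gamma^{-1}b^2$ now gives
\[
\sum_iQ(X_i,\phi_L+\eta_i)\le\int_X|\nabla\phi_L|^2
+\frac18\int_{\pa X}|\nabla\phi_L|^2+\one H(X,\phi_L)+\one S .
\]
An edge of $\pa X$ which is not in $\pa(LU)$ belongs to a block of $LU$ outside
$X$, and this block has four edges. By (\ref{mvt}) we may therefore replace $X$
by $LU$ on the right, at the cost of a larger constant in front of $H$. Under
scaling the first term is invariant, the second gains $L^{-1}$, and the third
gains $L^{-2}$. For large $L$ we obtain
\[
\sum_iQ(X_i,\phi_L+\eta_i)\le Q(U,\phi)+\one S .
\]
For a single small polymer we have directly
\[
Q(X,\phi_L+\eta)\le\one\|\pa\phi_L\|_X^2+\one S\le\one L^{-2}Q(U,\phi)+\one S .
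\]

It remains to show that $\bE_se^{\one\ka S}\le2^{|X|}$. By Sobolev's inequality
$S\le\one\|\xi\|_{L^2(X)}^2$, where $\xi=(\pa^\al\eta_i)_{|\al|\le r+2}$ on
$X_i$. By (\ref{C1}) and $|s_{ij}|\le1$, the covariance operator $T$ of $\xi$
has norm at most $\one c_0$ and trace at most $\one c_0|X|$. For small $\ka$ the
expectation is at most
$\det(1-\one\ka T)^{-1/2}\le e^{\one\ka\,{\rm tr}\,T}\le2^{|X|}$. \QED

Let $D_{ij}=\int\!\!\int C(x-y)\frac{\de}{\de\eta_i(x)}
\frac{\de}{\de\eta_j(y)}\,dx\,dy$. The forest formula \cite{BK,AR} states that
\begin{equation}\label{forest}
\bE\prod_{i=1}^lk_i(\Phi+\eta)=\sum_T\int_{[0,1]^T}dw\ \bE_{s(T,w)}
\prod_{ij\in T}D_{ij}\prod_{i=1}^lk_i(\Phi+\eta_i).
\end{equation}
The sum is over forests $T$ on $\{1,\dots,l\}$. For $i\ne j$ the entry
$s_{ij}(T,w)$ is the least $w_b$ on the path from $i$ to $j$, or zero if there
is no path. The matrix $s(T,w)$ is positive semidefinite. Formula
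(\ref{forest}) is a Taylor formula for smooth functions on such matrices
\cite[Theorem A.1]{GR}, applied to $s\mapsto\bE_s\prod_ik_i(\Phi+\eta_i)$, on
which $\pa/\pa s_{ij}$ acts by inserting $D_{ij}$. Our $k_i$ will have finite
norm and disjoint supports. Their derivatives are then integrable, uniformly in
$s$, by Cauchy's inequality and Lemma \ref{reg}.

\begin{lemma}\label{tree}
Let $X_1,\dots,X_l$ be disjoint polymers at distances $d_{ij}$. Suppose $k_i$
depends only on the field in $X_i$, and is analytic and bounded by $M_i$ on the
ball $\|\Phi-\Phi_i\|_{X_i}<\theta$. Then for every forest $T$
\begin{equation}
\Big|\prod_{ij\in T}D_{ij}\prod_ik_i(\Phi_i+\eta_i)\Big|_{\eta=0}
\le\prod_iM_i\prod_{ij\in T}c\,\theta^{-2}e^{-(m-1)d_{ij}} .
\end{equation}
\end{lemma}

\pr Suppose the directions $f_1,\dots,f_p$ satisfy
$\sum_a|\pa^\al f_a(y)|\le b$ for $y\in X_i$ and $|\al|\le r$. Then
$k_i(\Phi_i+\sum_az_af_a)$ is bounded by $M_i$ on the polydisc
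$|z_a|<\theta/b$, and so
\begin{equation}\label{poly}
|D^pk_i(\Phi_i)[f_1,\dots,f_p]|\le M_i\,(b/\theta)^p .
\end{equation}
Since the polymers are disjoint,
$\sum_je^{-d(y,X_j)}\le\sum_\De e^{-d(y,\De)}\le\one$. Thus we can take $b=\one$
if one direction has norm at most $1$ and the others are bounded, with their
derivatives, by $e^{-d(y,X_j)}$ for distinct $j$.

Root each tree and evaluate from the leaves. If the vertex $j$ has children
$j_1,\dots,j_p$, the subtree at $j$ acts on the parent of $j$ as a derivative in
the direction
\[
g_j(y)=D^{p+1}k_j(\Phi_j)[\,C(\cdot-y),g_{j_1},\dots,g_{j_p}] .
\]
Let $a_j$ be the product of the factors in the claimed bound which belong to
this subtree. We assert that
$|\pa^\al g_j(y)|\le\one c_0\theta^{-1}a_je^{-m\,d(y,X_j)}$ for $|\al|\le r$.
Given this, on the parent polymer $X_i$ the function $g_j$ and its derivatives
are bounded by $e^{-d(y,X_j)}$ times
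$\one c_0\theta^{-1}a_je^{-(m-1)d_{ij}}$. By (\ref{poly}), differentiating $k_i$
in this direction costs a factor $a_j\,c\,\theta^{-2}e^{-(m-1)d_{ij}}$. The
direction $\pa_y^\al C(\cdot-y)$ costs $\one c_0\theta^{-1}e^{-m\,d(y,X_i)}$ by
(\ref{C1}). This proves the assertion for $i$, and so for all vertices by
induction. At a root the last direction is absent, and we get the lemma. \QED

\subsection{Extraction and scaling}\label{extraction}

Let $K=zV+R$, with $z$ complex, $R$ symmetric and $\|R\|_t<\infty$. The
component of charge $q\in\bZ$ is
\[
R_q(X,\Phi)=\frac1{2\pi}\int_{-\pi}^\pi e^{-iqa}R(X,\Phi+a)\,da .
\]
Then $R=\sum_qR_q$ and $\|R_q(X)\|_t\le\|R(X)\|_t$. We have
$R_q(X,\Phi+a)=e^{iqa}R_q(X,\Phi)$ for real constants $a$, and by continuation
for complex $a$ as long as both fields are in the tube.

The share of the small sets belonging to a block is
\begin{equation}
W(\De,\Phi)=\sum_{X\supset\De,\ X\ {\rm small}}|X|^{-1}\,\bE\,R(X,\Phi+\eta).
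\end{equation}
Define $W_q$ from $R_q$ in the same way. Let $B(f,g)$ be half the second
derivative of $W_0(\De,\cdot)$ at $0$, and let $x_1,x_2$ be coordinates on
$\De^*$ with origin at the center. We choose
\begin{equation}
\de E=W_0(\De,0),\qquad
\de\si=\begin{cases}-2\beta B(x_1,x_1)&r=4\\ 0&r=2\end{cases}
\end{equation}
which do not depend on $\De$, and set
\begin{equation}
F(\De,\Phi)=\de E-\frac{\de\si}{2\beta}\int_\De\nabla\Phi\cdot\nabla\Phi .
\end{equation}
By (\ref{reg2}) with $\phi=0$ we have $|W_0(\De,\psi)|\le\one\|R\|_t$ for
$\|\psi\|_{\De^*}<h_t$. Hence
\begin{equation}\label{coeff}
|\de E|\le\one\|R\|_t,\qquad
|B(f,g)|\le\one\frac{\|R\|_t}{h_t^2}\|f\|_{\De^*}\|g\|_{\De^*},\qquad
|\de\si|\le\one\frac{\|R\|_t}{h_t^2}.
\end{equation}

For $\cZ=\Exp(\Box+K)(\La)$, the density $\cZ'$ defined by (\ref{RG}) is
\begin{equation}\label{Zprime}
\cZ'(\phi)=\prod_{\De\subset\La}\big(1+(e^{-F(\De,\phi_L)}-1)\big)\
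\bE\sum_{\{X_i\}}\prod_iK(X_i,\phi_L+\eta).
\end{equation}
We write each $K(X)$ as a sum of at most four {\it pieces} with {\it support}
$X$. To each piece, and to each {\it counterterm} $e^{-F(\De)}-1$, we assign a
polymer in $\La'$ called its {\it footprint}:
\begin{center}
\begin{tabular}{lll}
piece $zV(\De)$ & & footprint $\bar\De$\\
piece $R(X)$ & for $X$ large & footprint $\bar X$\\
piece $R(X)/|X|$ & for $X$ small, one for each $\De\subset X$
& footprint $\overline{\De^*}$\\
counterterm $e^{-F(\De)}-1$ & & footprint $\overline{\De^*}$
\end{tabular}
\end{center}

Now multiply out (\ref{Zprime}) and apply (\ref{forest}) to each product of
pieces. For each bond $ij$ of the forest, average over the shortest chains of
touching blocks in $\La'$ which lead from the footprint of $i$ to that of $j$.
Such a chain has at most $d_{ij}+2$ blocks.

The result is a finite sum over {\it diagrams}. A diagram consists of a set of
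counterterms, a set of pieces with disjoint supports, a forest on these pieces,
and a chain for each bond. Its value is the corresponding term of
(\ref{forest}), times the counterterms, times the averaging weights of the
chains. Its footprint is the union of the chains and of the individual
footprints. For a polymer $U\subset\La'$ we define
\begin{equation}\label{Kprime}
K'(U,\phi)=\mbox{the sum of the values of all diagrams with footprint }U .
\end{equation}

Each tree of a diagram lies in one component of its footprint, and the fields
$\eta_i$ on different trees are independent. So the value factors over the
components. Conversely, diagrams with disjoint footprints have disjoint supports
and distinct counterterms, and so combine into one diagram. Therefore
\begin{equation}
\cZ'=\Exp(\Box+K')(\La').
\end{equation}
The activity $K'(U,\phi)$ depends only on $\phi|_U$. It is symmetric because
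every rule of the construction respects the symmetries.

\subsection{Summary}

\begin{theorem}\label{step}
There is a constant $c_1$ with the following property. Let $0\le t<t+\theta\le1$,
and suppose $\ep=|z|+\|R\|_t$ satisfies $c_1\ep\le\theta^2$. Then
$K'=\la zV+R'$, where $\la=L^2e^{-C(0)/2}$ and
\begin{equation}\label{main}
\|R'\|_{t+\theta}\le\one\,(L^{2-r}+\la)\,\|R\|_t+c_1\theta^{-4}\ep^2 .
\end{equation}
If $z=0$ and $R$ is real on real fields, then so is $K'$, and $\de E,\de\si$ are
real.
\end{theorem}

\pr The last statement is clear from the construction. The diagrams consisting
of one piece $zV(\De)$ add up to $\la zV$, because
$\bE\cos(\Phi+\eta)=e^{-C(0)/2}\cos\Phi$ and each new block comes from $L^2$ old
ones. Hence $R'=R_{\rm large}+R_{\rm small}+R_{\rm high}$, where
\begin{align*}
R_{\rm large}(U,\phi)&=\sum_{X\ {\rm large},\ \bar X=U}\bE\,R(X,\phi_L+\eta),\\
R_{\rm small}(U,\phi)&=\sum_{\De:\ \overline{\De^*}=U}
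\big(W(\De,\phi_L)-F(\De,\phi_L)\big).
\end{align*}
The remainder $R_{\rm high}(U)$ consists of the diagrams with at least two
members (pieces or counterterms), together with the terms
$e^{-F(\De)}-1+F(\De)$ for $\overline{\De^*}=U$.

The three parts are estimated in the next section. Lemma \ref{higher} gives the
last term of (\ref{main}), and Lemma \ref{large} bounds $R_{\rm large}$. In
$R_{\rm small}(U)$ there are at most $4L^2$ terms, and $\Gamma(U)=1$. So Lemmas
\ref{charged} and \ref{neutral} give
$\|R_{\rm small}\|_t\le\one L^2(e^{-C(0)/2}+L^{-r})\|R\|_t$. The bounds are
locally uniform in the field, so the integrals defining $K'$ are analytic. \QED

\section{More estimates}

Throughout this section $U$ is a polymer in $\La'$, $\phi$ is real,
$\|\psi\|_U<h_t$, and $\Phi=\phi_L+\psi_L$. Note that
$\|\psi_L\|_{LU}\le\|\psi\|_U$. We abbreviate $Q=Q(U,\phi)$.

\subsection{Higher order terms}

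\begin{lemma}\label{higher}
If $\ep\theta^{-2}$ is small enough then
$\|R_{\rm high}\|_{t+\theta}\le c\,\theta^{-4}\ep^2$.
\end{lemma}

\pr Here we take $\|\psi\|_U<h_{t+\theta}=h_t-\theta h$. Put
$I_\De=\int_\De|\nabla\phi_L|^2$. By (\ref{coeff}) we have
$|F(\De,\Phi)|\le c\ep(1+I_\De)$, and we may assume $c\ep\le\theta\ka/2$. Then
\[
|e^{-F}-1|\le c\ep\theta^{-1}e^{\theta\ka I_\De},\qquad
|e^{-F}-1+F|\le c\ep^2\theta^{-2}e^{\theta\ka I_\De}.
\]
Since $\sum_{\De\subset LU}I_\De\le Q$, the exponentials from distinct
counterterms multiply to at most $e^{\theta\ka Q}$. The second inequality
disposes of the terms $e^{-F}-1+F$, for which $U$ is small.

Consider a diagram with footprint $U$. A piece with support $X$ has norm at most
$c\ep A^{-|X|}$. Apply Lemma \ref{tree} at the points $\Phi+\eta_i$, and then
(\ref{reg1}). Apart from the averaging weights, the value is at most
$e^{\ka_{t+\theta}Q}$ times a product of factors:
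\[
c\ep\,(2/A)^{|X|}\ \mbox{ per piece},\qquad
c\ep\theta^{-1}\ \mbox{ per counterterm},\qquad
c\,\theta^{-2}e^{-(m-1)d_{ij}}\ \mbox{ per bond}.
\]
Multiply by $(2A)^{|U|}$ and distribute this over the footprints and chains,
which cover $U$. By Lemma \ref{geom} and the choice of $m$, the factors become
\[
c\ep\,(4A^{-9/10})^{|X|},\qquad c\ep\theta^{-1},\qquad
c\,\theta^{-2}e^{-d_{ij}} .
\]
From now on we require only that the supports and the blocks of the counterterms
lie in $LU$.

The averaging weights of each bond sum to one. Next fix the pieces and sum over
forests. Once its trees are rooted, a forest is determined by naming for each
vertex a parent or none. Since the supports are disjoint,
$\sum_je^{-d_{ij}}\le\one|X_i|$, and so
\[
\sum_T\prod_{ij\in T}c\,\theta^{-2}e^{-d_{ij}}
\le\prod_i\Big(1+c\,\theta^{-2}\sum_{j\ne i}e^{-d_{ij}}\Big)
\le\prod_ic\,\theta^{-2}|X_i| .
\]
Thus each piece now has weight $c\ep\theta^{-2}|X|(4A^{-9/10})^{|X|}$. By Lemma
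\ref{geom}, for large $A$ the total weight of all pieces and counterterms in
$LU$ is at most $\omega|U|$, where $\omega=c\ep\theta^{-2}\le1/2$. The sum over
sets with at least two members is therefore at most
\[
\sum_{p\ge2}\frac{(\omega|U|)^p}{p!}\le\omega^2|U|^2e^{|U|/2}
\le\one\,\omega^2\,2^{|U|}.
\]
Dividing by $(2A)^{|U|}$ leaves $\one\omega^2A^{-|U|}$, as required. \QED

\subsection{Large sets}

\begin{lemma}\label{large}
$\|R_{\rm large}\|_t\le L^{-2}\|R\|_t$.
\end{lemma}

\pr If $|X|=k\ge5$ then
$\Gamma(\bar X)/\Gamma(X)\le A^{k/10-(k-4)}\le A^{-k/10}$ by Lemma \ref{geom}.
At most $L^264^k$ such polymers have $\bar X=U$. By (\ref{reg1}),
\[
\|R_{\rm large}\|_t\le L^2\sum_{k\ge5}(128A^{-1/10})^k\,\|R\|_t ,
\]
and it suffices to take $A$ large. \QED

\subsection{Small sets}

Fix a block $\De$ with center $x_0$, and let $U=\overline{\De^*}$.

\subsubsection{Charged sector}

\begin{lemma}\label{charged}
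$\sum_{q\ne0}|W_q(\De,\Phi)|\le\one\,e^{-C(0)/2}\,\|R\|_t\,e^{\ka_tQ}$.
\end{lemma}

\pr Let $f(x)=C(x-x_0)-C(0)$. By (\ref{C2}) we have $\|f\|_{\De^*}\le\nu$ for a
constant $\nu=\one$, and $h\ge4\nu$ because $\ka$ is small. We first make room
for a shift by $\pm if$. Put $\gamma=2\nu/h_t$ and $a=-\gamma\psi_L(x_0)$, so
that $|a|\le2\nu$ and
\[
\psi_L+a=(1-\gamma)\psi_L+\gamma\,(\psi_L-\psi_L(x_0)).
\]
On $\De^*$ the derivatives of $\psi_L$ are at most $h_t/L$, and hence
$|\psi_L-\psi_L(x_0)|\le h_t/2$. It follows that
$\|\psi_L+a\|_{\De^*}<h_t-\nu$.

Let $\xi=\eta(x_0)$. Then $\eta=\xi+\xi f/C(0)+\eta'$ with $\eta'$ independent
of $\xi$. For small $X\supset\De$,
\[
R_q(X,\Phi+\eta)=e^{-iqa}\,e^{iq\xi}\,R_q\big(X,\Phi+a+\xi f/C(0)+\eta'\big).
\]
In the Gaussian integral over $\xi$, move the contour to
$\xi+i\,{\rm sgn}(q)\,C(0)$. The field moves by $\pm if$ and stays in the tube.
For almost every $\eta'$ the integrand has a Gaussian bound in ${\rm Re}\,\xi$,
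by (\ref{reg2}), so the move is allowed. The modulus of the density is
multiplied by $e^{C(0)/2}$, and that of $e^{iq\xi}$ by $e^{-|q|C(0)}$. Since the
regulator ignores constants,
\[
|\bE\,R_q(X,\Phi+\eta)|\le e^{2\nu|q|}\,e^{-(|q|-1/2)C(0)}\,\|R\|_t\
\bE\,e^{\ka_tQ(X,\phi_L+\eta)} .
\]
Use (\ref{reg2}) and sum over $X$ and $q\ne0$. The sum over $q$ is
$\one e^{-C(0)/2}$, because $C(0)\ge2\nu+1$ for large $L$ by (\ref{C3}). \QED

\subsubsection{Neutral sector}

\begin{lemma}\label{neutral}
$|W_0(\De,\Phi)-F(\De,\Phi)|\le\one\,L^{-r}\,\|R\|_t\,e^{\ka_tQ}$.
\end{lemma}

\pr Neither term changes if we replace $\Phi$ by $\tilde\Phi=\Phi-\Phi(x_0)$.
Put $\rho=\|\tilde\Phi\|_{\De^*}/h_t$ and $y=1+\|\pa\phi\|_U/h_t$. Scaling,
(\ref{mvt}) and $\ka_th_t^2\ge1$ give
\begin{equation}\label{rho}
\rho\le\one\,y/L,\qquad y^4\le\one\,e^{\ka_tQ/2}.
\end{equation}
Let $P=\de E$ if $r=2$, and $P=\de E+B(\tilde\Phi,\tilde\Phi)$ if $r=4$. We
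claim that
\begin{equation}\label{taylor}
|W_0(\De,\Phi)-P|\le\one\,\rho^r\,\|R\|_t\,e^{\ka_tQ/2}.
\end{equation}
If $\rho>1/2$ this holds for each of the two terms, by (\ref{reg2}) and
(\ref{coeff}). If $\rho\le1/2$, the function $w\mapsto W_0(\De,w\tilde\Phi)$ is
even, analytic and bounded by $\one\|R\|_t$ for $|w|<1/\rho$. Its Taylor terms
of degree less than $r$ sum to $P$ at $w=1$, and Cauchy's inequality gives
(\ref{taylor}). Together with (\ref{rho}) this proves the lemma for $r=2$.

For $r=4$ we must still bound $P-F(\De,\Phi)=B'(\tilde\Phi,\tilde\Phi)$, where
\[
B'(f,g)=B(f,g)+\frac{\de\si}{2\beta}\int_\De\nabla f\cdot\nabla g .
\]
This form obeys the same bound (\ref{coeff}) as $B$. It is invariant under the
symmetries of the square $\De$, and $B'(x_1,x_1)=0$ by the choice of $\de\si$.
By these symmetries it vanishes on any two linear functions. By the reflection
through $x_0$ it also vanishes on a linear and a homogeneous quadratic function.

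On $\De^*$ write $\tilde\Phi=\Phi_1+\Phi_2+\Phi_3$, where $\Phi_1,\Phi_2$ are
the linear and quadratic Taylor terms at $x_0$. Then
$\|\Phi_i\|_{\De^*}\le\one L^{-i}h_ty$. Only the terms $B'(\Phi_i,\Phi_j)$ with
$i+j\ge4$ survive. Their sum is at most $\one L^{-4}y^2\|R\|_t$, and (\ref{rho})
finishes the proof. \QED

\section{The infrared problem}

We prove Theorem \ref{ir}. Take $r=4$, $z=0$ and $t_j=1-2^{-j}$, so that step
$j$ has $\theta=2^{-j-1}$. By (\ref{C3}) we have $\la\le\one L^{2-\beta/4\pi}$.
Choose $\de=\one\max\{L^{-2},L^{2-\beta/4\pi}\}$ so that the first term in
(\ref{main}) is at most $(\de/2)\|R\|_t$, and take $L$ so large that
$\de\le1/16$.

Lemma \ref{pot} provides $K_0$, with $\|K_0\|_0\le c_2|\z|$. Suppose that
$K_0,\dots,K_j$ have been constructed, are real on real fields, and satisfy
\begin{equation}
\ep_k=\|K_k\|_{t_k}\le c_2\,\de^k|\z| .
\end{equation}
By (\ref{coeff}) the number $\si_j$ is real with $|\si_j|\le c|\z|\le\si_0$.
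Furthermore
\[
c_1\theta^{-4}\ep_j\le16c_1c_2\,(16\de)^j|\z|\le\de/2
\]
if $\z$ is small enough, independently of $j$. Theorem \ref{step} therefore
applies, and $K_{j+1}=K_j'$ satisfies $\ep_{j+1}\le\de\ep_j$. This closes the
induction. With (\ref{coeff}) it bounds $\|K_j\|$, $|\de E_j|$ and $|\de\si_j|$
by $c\,\de^j|\z|$.

Now integrate (\ref{RG}) against $\mu_{\beta v_{M-j-1}(\si_j)}$. Mode by mode,
the Gaussian factor converts this measure to a multiple of
$\mu_{\beta v_{M-j-1}(\si_{j+1})}$. We obtain (\ref{irZ}) by induction, with
\[
\cE_{j+1}-\cE_j=\de E_j|\La_{M-j}|
-\frac12\sum_{p\ne0}\log\Big(1+\frac{\de\si_j}{e^{p^4}+\si_j}\Big).
\]
The sum is over the momenta of $\La_{M-j-1}$, and is at most
$\one|\de\si_j||\La_{M-j-1}|$ in absolute value. This completes
(\ref{irbound}). \QED

\section{The ultraviolet problem}

We prove Theorem \ref{uv}. Take $r=2$, so that $\si=\de\si=0$ throughout. At
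step $k$ let $\la_k$ be the value of $\la$. By (\ref{C}) and (\ref{zj}) we have
$\z_{k+1}=\la_k\z_k$. By (\ref{C3}) we have $\la_k\ge L^{2-\beta/4\pi}/\one$,
which is as large as we please. In particular $\la_k\ge16$.

Start with the activity $K_{-N}$ of Lemma \ref{pot} and put $K_{k+1}=K_k'$. This
map does not depend on $t$ or $\theta$, so we may choose these to suit the index
$j$ at which a bound is wanted. Fix $j$ and take $t_k=2^{k-j}$ for $k\le j$, so
that step $k$ has $\theta=2^{k-j}$. We claim that for a suitable $c_3\ge c_1$
\begin{equation}\label{uvind}
\|\tilde K_k\|_{t_k}\le c_3\,16^{j-k}|\z_k|^2,\qquad-N\le k\le j .
\end{equation}

For $k=-N$ this is Lemma \ref{pot}. Suppose it holds for some $k<j$. We have
$16^{j-k}|\z_k|\le|\z_j|\le\one|\z|$. For small $\z$ it follows that
$\ep=|\z_k|+\|\tilde K_k\|_{t_k}\le2|\z_k|$ and $c_1\ep\le\theta^2$. Theorem
\ref{step} gives $K_{k+1}=\z_{k+1}V+\tilde K_{k+1}$, with
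\begin{align*}
\|\tilde K_{k+1}\|_{t_{k+1}}&\le(\one\la_kc_3+4c_1)\,16^{j-k}|\z_k|^2\\
&=\Big(\frac{\one c_3}{\la_k}+\frac{64c_1}{\la_k^2}\Big)
16^{j-k-1}|\z_{k+1}|^2 .
\end{align*}
For large $L$ the bracket is at most $c_3$, which proves (\ref{uvind}).

At $k=j$ we get $\|\tilde K_j\|\le c_3|\z_j|^2$, and then
$|\de E_j|\le c|\z_j|^2$ by (\ref{coeff}). Also $\|V\|\le e^{2h}$. Formula
(\ref{uvZ}) follows by integrating (\ref{RG}). Finally $K_{-N}$ is analytic in
$\z$. Each step consists of finite sums, products, exponentials, derivatives and
integrals, and our bounds on them are uniform in $\z$. So analyticity is
preserved, in a disc which does not depend on $N$. \QED

\appendix
\section{Appendix}

\subsection{The initial activity}

\begin{lemma}\label{pot}
The symmetric activity $K(X)=\prod_{\De\subset X}(e^{zV(\De)}-1)$ satisfies
$\Exp(\Box+K)(\La)=\exp(z\int_\La\cos\phi)$. For small complex $z$ we have
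$\|K\|_0\le c|z|$ and $\|K-zV\|_0\le c|z|^2$.
\end{lemma}

\pr For the identity, expand $\prod_\De(1+(e^{zV(\De)}-1))$ and group the blocks
into components. On the tube $|V(\De)|\le e^{2h}$. Hence
$\|K(\De)-zV(\De)\|_0\le c|z|^2$ and
$\Gamma(X)\|K(X)\|_0\le(cA|z|)^{|X|}$. Take $cA|z|\le1$. \QED

\subsection{The covariance}

\begin{lemma}\label{cov}
There is $\si_0=\si_0(L,A)>0$ such that (\ref{C1}), (\ref{C2}) and (\ref{C3})
hold for all $n\ge1$ and all real $\si$ with $|\si|\le\si_0$.
\end{lemma}

\pr The Fourier multiplier of $C$ is
\[
\hat C(p)=\frac\beta{p^2}\Big[\frac1{e^{p^4}+\si}-\frac1{e^{L^4p^4}+\si}\Big]
\ge0,\qquad\hat C(0)=0 .
\]
For complex $p$, with $p^4=(p_1^2+p_2^2)^2$, we have
${\rm Re}\,p^4\ge\frac12|{\rm Re}\,p|^4-17|{\rm Im}\,p|^4$. So for small
$\si_0$, on the strip $|{\rm Im}\,p|\le m+2$ each denominator has at least half
the modulus of its exponential. The bracket is an analytic function of $p^2$
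which vanishes at $p^2=0$. Thus $\hat C$ is analytic in the strip and bounded by
$c\,e^{-|{\rm Re}\,p|^4/2}$. By a shift of contour, its Fourier integral over
$\bR^2$ and the derivatives of this integral decay like $e^{-(m+1)|x|}$. By
Poisson summation $C$ is the periodization of this function, which gives
(\ref{C1}).

For real $p$ and $|\si|\le1/2$ we have $\hat C(p)\le2\beta p^{-2}e^{-p^4}$.
Hence
\[
|\pa^\al C(x)|\le2\beta\,|\La_n|^{-1}\sum_{p\ne0}|p|^{|\al|-2}e^{-p^4},
\]
which is $\one$ for $1\le|\al|\le4$. This is (\ref{C2}).

Finally, $(e^{p^4}+\si)^{-1}$ differs from $(1+\si)^{-1}1_{|p|\le1}$ by at most
$\one p^2e^{-p^4/2}$. Therefore, uniformly in $n\ge0$,
\[
v_n(\si;0)=\frac1{4\pi^2(1+\si)}\sum_{k\in\bZ^2,\ 0<|k|\le L^n/2\pi}|k|^{-2}
+\one=\frac{n\log L}{2\pi(1+\si)}+\one .
\]
Insert this in (\ref{C}) and take $\si_0\le1/\log L$ to obtain (\ref{C3}). \QED

\end{document}
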